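\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\bB{{\mathbb B}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\ddbar{i\partial\overline{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolicity of compactified arithmetic quotients]
{Hyperbolicity of compactified arithmetic quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kobayashi hyperbolicity, bounded symmetric domains,
Baily--Borel compactification, Schwarz lemma.}
\subjclass[2020]{Primary: 32Q45, 32M15.}

\begin{abstract}
We give a short proof of a theorem of Rousseau: an arithmetic quotient of a
bounded symmetric domain has a finite \'etale cover whose projective
compactifications are Kobayashi hyperbolic modulo the boundary. The negative
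curvature is taken from the source of a holomorphic disc instead of its target.
This removes the need for toroidal compactifications, singular metrics on the
canonical bundle and non-vanishing theorems for cusp forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a complex space and let $\Delta$ be the unit disc with its Poincar\'e
metric. Among the pseudo-distances on $Y$ that make all holomorphic maps
$\Delta\to Y$ distance decreasing there is a greatest one, the Kobayashi
pseudo-distance $d_Y$ \cite{Kob}. One calls $Y$ \emph{hyperbolic modulo} a subset
$W$ if $d_Y(p,q)>0$ whenever $p\notin W$ and $q\neq p$.

Let $\bB$ be a bounded symmetric domain and $\Gamma\subset\operatorname{Aut}(\bB)$
a neat arithmetic group. By \cite{BB}, the manifold $X:=\bB/\Gamma$ is a
quasi-projective variety, and the covering defined by a subgroup of finite index
is an algebraic map. A \emph{projective compactification} of $X$ is a projective
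variety containing $X$ as a dense Zariski open subset. The modular curve
$\bP^1\setminus\{0,1,\infty\}$ shows that compactifying can destroy hyperbolicity
completely. We prove that this no longer happens on a suitable cover.

\begin{thm}[Rousseau {\cite[Theorem 1.1]{Rou}}]\label{main}
There is a subgroup $\Gamma_1\subset\Gamma$ of finite index such that every
projective compactification $\overline{X_1}$ of the \'etale cover
$X_1:=\bB/\Gamma_1$ is Kobayashi hyperbolic modulo
$D_1:=\overline{X_1}\setminus X_1$.
\end{thm}

This includes the smooth compactifications considered in \cite{Rou}. It implies
the earlier theorem of Nadel \cite{Nad}, obtained through Nevanlinna theory, that
all non-constant entire curves of $\overline{X_1}$ lie in $D_1$. Related results
for varieties carrying a variation of Hodge structure have since been proved by
Deng \cite{Deng} and by Brotbek and Brunebarbe \cite{BrBr}, using asymptotic
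Hodge theory.

Rousseau multiplies the Bergman metric by a power of the norm of a logarithmic
pluricanonical form on a toroidal compactification. The form comes from a
non-vanishing theorem of Hwang and To. The two factors are controlled at the
boundary by Mumford's theorem on good metrics \cite{Mum} and by the Poincar\'e
growth of the Bergman metric. The cover comes from Mumford's study of the
ramification of toroidal compactifications.

We need none of these four results, and we make no curvature computation for a
metric on $X$. A holomorphic disc that meets the boundary along a discrete set
$E$ determines the plane domain $\Delta\setminus E$, whose Poincar\'e metric
already has constant negative curvature. We multiply this metric by a small power
of polynomial equations of the boundary and apply the maximum principle. Besides
resolution of singularities, the one substantial result we quote is the classical
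fact that $X$ is hyperbolically embedded in its Baily--Borel compactification.
That fact concerns only discs which avoid the boundary, and it holds for every
$\Gamma$, even when the compactification is $\bP^1$. Its short proof is recalled
in Remark \ref{why}. Our constants are not explicit, so we do not recover the
bound $n>6g$ on the level of Siegel modular varieties, which is given in
\cite{Rou} as an application.

The ingredients have precedents. Weighting a metric and then applying the
argument of Ahlfors \cite{Ahl} is the scheme of \cite{Rou}. Hyperbolic embedding
was combined with the Poincar\'e metric of a punctured source by Pacienza and
Rousseau \cite{PR} to bound degrees of curves, and in \cite[\S 6]{BrBr} to prove
a Second Main Theorem. Theorem \ref{pseudo} below is a pointwise counterpart of
those integral inequalities. Residual finiteness is used to produce ramification
in \cite[\S 5]{Deng}; see also \cite[\S 6]{Bru}.

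\section{A distance decreasing pseudo-metric}

We identify Hermitian metrics with their $(1,1)$-forms. The Poincar\'e metric of
a domain $\Omega\subset\Delta$ is written
$g_\Omega=\lambda_\Omega\, i\,dt\wedge d\bar t$ and is normalized by
$$\ddbar\log\lambda_\Omega=g_\Omega .$$
For the disc $\Delta_r$ of radius $r$ this gives
$\lambda_{\Delta_r}=2r^2/(r^2-|t|^2)^2$. We denote by $\omega:=\ddbar\log|x|^2$
the Fubini--Study metric of $\bP^N$.

In Theorem \ref{main} we are free to replace $\Gamma$ by a subgroup of finite
index. We therefore assume that it lies in the identity component of
$\operatorname{Aut}(\bB)$ and is isomorphic to a group of integral matrices.

\begin{thm}[Baily--Borel \cite{BB}; Borel \cite{Bor}, Kobayashi--Ochiai
\cite{KO}]\label{bb}
The Baily--Borel compactification $X^*$ of $X$ is a projective variety, and $X$
is hyperbolically embedded in it. That is, given an embedding $X^*\subset\bP^N$,
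there is a constant $C>0$ such that
\begin{equation}\label{emb}
f^*\omega\leq C g_\Delta\quad\text{for every holomorphic map } f:\Delta\to X.
\end{equation}
\end{thm}

For this form of the definition of hyperbolic embedding, see \cite[\S 3.3]{Kob}.

Choose homogeneous polynomials $P_1,\dots,P_s$ of one degree $d\geq 1$ whose
common zero set in $\bP^N$ is $Z:=X^*\setminus X$, and put
$$\psi([x]):=\frac{|P_1(x)|^2+\dots+|P_s(x)|^2}{|x|^{2d}} .$$
This is a smooth function on $\bP^N$ which vanishes exactly on $Z$. We scale the
$P_j$ so that $\psi\leq 1$. The logarithm of the numerator is plurisubharmonic,
hence
\begin{equation}\label{psh}
\ddbar\log\psi\geq -d\cdot\omega\quad\text{outside } Z.
\end{equation}
Fix an integer $m\geq 2Cd$ and set
$$\widetilde g:=\frac{1}{2C}\,\psi^{1/m}\,\omega .$$
This pseudo-metric is positive definite at every point of $X$. We show that it
has the distance decreasing property for discs which meet $Z$ only with high
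multiplicity.

\begin{thm}\label{pseudo}
Let $f:\Delta\to X^*$ be a holomorphic map with $f(\Delta)\not\subset Z$, and
suppose that
\begin{equation}\label{contact}
\psi(f(t))=O(|t-a|^{2m})\quad\text{near every } a\in f^{-1}(Z).
\end{equation}
Then $f^*\widetilde g\leq g_\Delta$.
\end{thm}

\begin{proof}
The set $E:=f^{-1}(Z)$ is closed and discrete. Let $\Omega:=\Delta\setminus E$.
Applying \eqref{emb} on the universal cover of $\Omega$ gives
\begin{equation}\label{source}
f^*\omega\leq Cg_\Omega .
\end{equation}
For $0<r<1$, consider the smooth positive function
$$u:=(\psi\circ f)^{1/m}\,\frac{\lambda_\Omega}{\lambda_{\Delta_r}}
\qquad\text{on } \Delta_r\setminus E .$$
Around each $a\in E$, the domain $\Omega$ contains a punctured disc
$0<|t-a|<\rho$, so the Schwarz lemma gives
$$\lambda_\Omega(t)\leq\frac{1}{2|t-a|^2\log^2(\rho/|t-a|)}=o(|t-a|^{-2}).$$
By \eqref{contact}, the function $(\psi\circ f)^{1/m}\lambda_\Omega$ thus extends
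continuously by $0$ across $E$. Hence $u$ tends to $0$ at $E$ and at the circle
$|t|=r$, and it attains its maximum at some $t_0\in\Delta_r\setminus E$. At this
point \eqref{psh}, \eqref{source} and the choice of $m$ give
$$0\;\geq\;\ddbar\log u\;\geq\;-\frac dm f^*\omega+g_\Omega-g_{\Delta_r}
\;\geq\;\frac12\, g_\Omega-g_{\Delta_r}.$$
As $\psi\leq1$, it follows that $u\leq u(t_0)\leq 2$. Letting $r\to1$ and using
\eqref{source} once more, we get
$$f^*\widetilde g\leq\frac12(\psi\circ f)^{1/m}g_\Omega\leq g_\Delta$$
on $\Omega$. On $E$ the form $f^*\widetilde g$ is zero.
\end{proof}

\begin{remark}\label{why}
Inequality \eqref{emb} is a consequence of the topology of $X^*$, as we now
recall. A rational parabolic subgroup $Q$, possibly the whole group, gives
horospherical coordinates $\bB=N_Q\times A_Q\times\bB_Q$. Say that a sequence
$(x_j)$ in $\bB$ \emph{tends to} $(Q,b)$ if its $\bB_Q$-coordinate tends to $b$
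and every root of $A_Q$ in $N_Q$ tends to $+\infty$ on its $A_Q$-coordinate. By
reduction theory, any sequence has such a subsequence once its terms are moved by
suitable elements of $\Gamma$. The image of that subsequence converges in $X^*$
to a point depending only on $(Q,b)$; see \cite[Part III]{BJ}.

The projections to $A_Q$ and $\bB_Q$ are Lipschitz for the invariant metrics,
because they are equivariant under a transitive group of isometries. So if
$(x_j)$ tends to $(Q,b)$ and $\operatorname{dist}(x_j,y_j)\to0$, then $(y_j)$
also tends to $(Q,b)$. Therefore the map $\bB\to X^*\subset\bP^N$ is uniformly
continuous. Holomorphic maps $\Delta\to\bB$ are uniformly Lipschitz by the
Schwarz lemma, so holomorphic maps $\Delta\to X$ are equicontinuous as maps to
$\bP^N$. Cauchy's estimate now gives \eqref{emb} at the origin, and the
homogeneity of $\Delta$ gives it everywhere.
\end{remark}

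\section{Proof of Theorem \ref{main}}

It remains to find a cover on which \eqref{contact} holds automatically. By
resolution of singularities \cite{Hir}, there are a projective manifold
$\overline X$ and a birational morphism $\sigma:\overline X\to X^*$, which is an
isomorphism over $X$, such that $D:=\sigma^{-1}(Z)$ is a normal crossings
divisor. We identify $\overline X\setminus D$ with $X$.

Call a holomorphic map $h:\Delta\to\overline X$ a \emph{boundary disc} if
$h^{-1}(D)=\{0\}$. Its \emph{monodromy} is the conjugacy class in
$\Gamma=\pi_1(X)$ of the image of a positively oriented circle around $0$.

\begin{proposition}\label{mono}
The monodromy of a boundary disc is never trivial.
\end{proposition}

\begin{proof}
Realize $\bB$ as a bounded convex domain in $\bC^n$, by the Harish-Chandra
embedding \cite[Chapter 5]{Mok}. If $h$ has trivial monodromy, its restriction to
$\Delta\setminus\{0\}$ lifts to $\bB$. The lift is bounded, so it extends to a
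holomorphic map $\widetilde h:\Delta\to\bC^n$. The point $\widetilde h(0)$ is the
mean of $\widetilde h$ over a circle, hence lies in $\bB$ by convexity. Then
$h(0)\in X$, a contradiction.
\end{proof}

\begin{proposition}\label{cover}
There is a subgroup $\Gamma_1\subset\Gamma$ of finite index such that
$$\psi(\sigma(h(t)))=O(|t|^{2m})$$
for every boundary disc $h$ whose restriction to $\Delta\setminus\{0\}$ lifts to
$X_1=\bB/\Gamma_1$.
\end{proposition}

\begin{proof}
Cover $D$ by finitely many coordinate polydiscs $U$, in each of which $D$ has an
equation $z_1\cdots z_k=0$. Given a boundary disc $h$, choose one such $U$
containing $h(0)$, and put
$$\nu_i:=\operatorname{ord}_0(z_i\circ h)\geq0,\qquad
\nu:=\nu_1+\dots+\nu_k .$$
The image of a small circle has class $(\nu_1,\dots,\nu_k)$ in
$\pi_1(U\setminus D)=\bZ^k$, so $U$ and the $\nu_i$ determine the monodromy of
$h$. Boundary discs with $\nu<m$ therefore have only finitely many monodromies,
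and these are non-trivial by Proposition \ref{mono}. Since $\Gamma$ is a group of
integral matrices, the kernel $\Gamma_1$ of reduction modulo a large integer is a
normal subgroup of finite index which meets none of these conjugacy classes.

If $h$ lifts to $X_1$ over $\Delta\setminus\{0\}$, its monodromy lies in
$\Gamma_1$, so $\nu\geq m$. Near $h(0)$, the functions $P_j\circ\sigma$, computed
in an affine chart of $\bP^N$, are holomorphic and vanish on $D$. They are thus
divisible by $z_1\cdots z_k$, which gives $\psi(\sigma(h(t)))=O(|t|^{2\nu})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi:X_1\to X$ be the cover given by Proposition \ref{cover}, and let
$\overline{X_1}$ be any projective compactification. As $\pi$ is \'etale,
$g_1:=\pi^*\widetilde g$ is a Hermitian metric on $X_1$.

Let $f:\Delta\to\overline{X_1}$ be holomorphic, with image not contained in
$D_1$. Since $\pi$ is algebraic, $\pi\circ f$ is meromorphic along the discrete
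set $f^{-1}(D_1)$, so it extends to a holomorphic map $h:\Delta\to\overline X$.
On a small punctured disc around any point of $h^{-1}(D)$, the map $f$ is a lift
of $h$ to $X_1$. By Proposition \ref{cover}, $\sigma\circ h$ satisfies
\eqref{contact}, and Theorem \ref{pseudo} gives
\begin{equation}\label{final}
f^*g_1\leq g_\Delta\quad\text{on } f^{-1}(X_1).
\end{equation}

Now let $p\in X_1$ and $q\in\overline{X_1}\setminus\{p\}$. Take a smooth real
function $\chi$ with compact support in $X_1\setminus\{q\}$, such that
$\chi(p)>0$ and $|d\chi|_{g_1}\leq1$, and extend it by $0$ to $\overline{X_1}$.
For every holomorphic map $f:\Delta\to\overline{X_1}$, the function $\chi\circ f$
vanishes near $f^{-1}(D_1)$, and by \eqref{final} its differential has norm at
most $1$ elsewhere. So all such maps are distance decreasing for the
pseudo-distance $|\chi(x)-\chi(y)|$ on $\overline{X_1}$. By the maximality of the
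Kobayashi pseudo-distance,
\[
d_{\overline{X_1}}(p,q)\geq|\chi(p)-\chi(q)|=\chi(p)>0 .\qedhere
\]
\end{proof}

\end{document}
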